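\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{2-weak amenability of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 43A30, 46H25; Secondary 22E30, 47B47.}
\keywords{Fourier algebras, derivations, second duals, 2-weakly amenable, compact groups, reductive Lie groups}

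\begin{document}

\begin{abstract}
We determine the compact groups and the reductive Lie groups $G$ for which the Fourier algebra $A(G)$ is 2-weakly amenable. This happens exactly when every simple factor of the identity component is three-dimensional, and then $A(G)$ is $n$-weakly amenable for every even $n$. Thus $A(SU(2))$ and $A(SL(2,\R))$ are 2-weakly amenable, whereas $A(SU(3))$ and $A(SL(2,\C))$ have non-zero bounded derivations into their second duals. Among the Heisenberg groups, only the three-dimensional one has a 2-weakly amenable Fourier algebra.
\end{abstract}

\maketitle

The iterated duals $A^{(n)}$ of a Banach algebra $A$ are Banach $A$-bimodules. Dales, Ghahramani and Gr{\o}nb{\ae}k \cite{DGG} call $A$ {\it $n$-weakly amenable} when it has no outer bounded derivation into $A^{(n)}$. For commutative $A$, this says that all bounded derivations into $A^{(n)}$ are zero. The case $n=1$ is the weak amenability of Bade, Curtis and Dales \cite{BCD}, which forces the bounded derivations into every symmetric Banach module to vanish. Since $A^{(n)}$ is a submodule of $A^{(n+2)}$, all odd $n$ give the same property for a commutative algebra. Even $n$ give weaker properties.

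For the group algebra $L^1(G)$ of a locally compact group, the odd case was proved in \cite{DGG} and the even case was left open. It is now known that $L^1(G)$ is $n$-weakly amenable for all $n$ and all $G$ (see \cite{CGZ} and \cite{Z}).

For the dual object, the Fourier algebra $A(G)$, the odd case is also settled. Johnson \cite{J} discovered that $A(SO(3))$ is not weakly amenable. Forrest and Runde \cite{FR} proved that $A(G)$ is weakly amenable when the identity component $G_e$ is abelian. The converse was obtained for compact groups in \cite{FSS}, for semisimple Lie groups in \cite{CG}, for all Lie groups in \cite{LLSS}, and in general by Losert \cite{L}. These results do not decide the even case. To our knowledge, it has not been known for any group with non-abelian identity component, even $SU(2)$, whether $A(G)$ is 2-weakly amenable.

In this paper we show that Fourier algebras, unlike group algebras, need not be 2-weakly amenable, and we solve the even case completely for compact groups, reductive Lie groups and Heisenberg groups. The dividing line is not commutativity of $G_e$: it runs between $SU(2)$ and $SU(3)$.

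In Section \ref{S:Hilbert}, we use random signs to map the Hilbert modules $L^2(\mu)$ into $A(G)^{**}$ (Theorem \ref{T:Hilbert}). In Section \ref{S:construct}, we find vector fields that define bounded derivations from $A(G)$ into $L^2(\mu)$. Johnson's derivation on a compact group rests on the estimate $\|d\pi(X)\|\leq C\dim\pi$. Ours needs $\|d\pi(X)\|\leq C(\dim\pi)^{1/2}$, which holds for simple groups of rank at least two.

The positive results are harder, because the known derivations into $A(G)^*$ show that the proof must use a special property of the even duals. We use that they are duals of $C^*$-algebras, so that the non-commutative little Grothendieck inequality applies. Section \ref{S:coherent} contains an operator estimate for coherent states on three groups of dimension three. In Section \ref{S:vanish}, we test a derivation on the coherent states of level $2n$. We remove by a spectral truncation the part on which the Grothendieck inequality is ineffective, and move that part to level $n$ by the Leibniz rule. The estimate of Section \ref{S:coherent} shows that it is small there.

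The classification is assembled in Section \ref{S:groups} (Theorems \ref{T:compact} and \ref{T:Lie}). We do not obtain a criterion for all locally compact groups; see Remark \ref{R:last}.

\section{Preliminaries}\label{S:prelim}

All modules are symmetric. The letters $c,C$ denote positive constants which may change from line to line. A simple Lie group is a connected Lie group with simple Lie algebra. An element $X$ of a Lie algebra acts on functions by $Xf(g)=\frac{d}{dt}f(g\exp tX)|_{t=0}$.

Let $G$ be a locally compact group with left regular representation $\lambda$. For a unitary representation $\pi$ and vectors $\alpha,\beta$, put $\pi_{\alpha,\beta}(g)=\la\pi(g)\alpha,\beta\ra$. These functions form the Fourier--Stieltjes algebra $B(G)$, and $\|\pi_{\alpha,\beta}\|\leq\|\alpha\|\|\beta\|$. The Fourier algebra $A(G)$ is the closed ideal of functions $u=\lambda_{\alpha,\beta}$, and one can arrange that $\|u\|=\|\alpha\|\|\beta\|$. Its dual is the group von Neumann algebra $\VN(G)$, on which $B(G)$ acts by $\la v\cdot x,u\ra=\la x,uv\ra$.

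We use the following facts from \cite{E}. The algebra $A(G)$ is regular with spectrum $G$, its compactly supported elements are dense, and points are sets of synthesis. If $H$ is an open subgroup and $N$ is a compact normal subgroup, then $A(H)$ and $A(G/N)$ are closed subalgebras of $A(G)$. If $G$ is a Lie group, then $C_c^\infty(G)$ embeds continuously and densely in $A(G)$. Further, for any closed subgroup $H$, restriction is a quotient map of $A(G)$ onto $A(H)$ \cite{He}, and $H$ is a set of synthesis \cite{TT}.

We also need three theorems on operator algebras.
\begin{itemize}
\item[(A)] A bounded sequence in a von Neumann algebra which tends to $0$ in the strong$^*$ topology tends to $0$ uniformly on relatively weakly compact subsets of the predual (Akemann \cite{A}).
\item[(B)] For $f_1,\dots,f_k$ in the dual of a $C^*$-algebra, there are signs with $\|\sum\pm f_i\|\geq c(\sum\|f_i\|^2)^{1/2}$, where $c$ is absolute (Tomczak-Jaegermann \cite{T}).
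\item[(C)] If $\Theta$ is a linear contraction from a $C^*$-algebra into a Hilbert space, then there are states $\varphi,\psi$ such that $\|\Theta y\|^2\leq\varphi(y^*y)+\psi(yy^*)$ for all $y$ (Pisier \cite{P}, Haagerup \cite{H}).
\end{itemize}

\begin{lem}\label{L:Fell}
Let $\pi$ be a unitary representation of $G$, and let $x\in\VN(G)$. Then:\\
{\rm (i)} if $\alpha,\beta$ are unit vectors and $y=\pi_{\alpha,\beta}\cdot x$, then
$$y^*y\leq\pi_{\alpha,\alpha}\cdot(x^*x),\qquad yy^*\leq\pi_{\beta,\beta}\cdot(xx^*),$$
and $\pi_{\alpha,\alpha}$ acts as a positive unital map;\\
{\rm (ii)} $\pi_{\beta,\beta}\cdot(xx^*)=\sum_i(\pi_{e_i,\beta}\cdot x)(\pi_{e_i,\beta}\cdot x)^*$ for every orthonormal basis $(e_i)$;\\
{\rm (iii)} if $(\alpha_\omega)$ is a measurable family with $\int|\la\alpha_\omega,\gamma\ra|^2d\omega\leq\kappa\|\gamma\|^2$ for all $\gamma$, then both
$$\int(\pi_{\alpha_\omega,\beta}\cdot x)(\pi_{\alpha_\omega,\beta}\cdot x)^*d\omega\quad\text{and}\quad\int(\pi_{\beta,\alpha_\omega}\cdot x)^*(\pi_{\beta,\alpha_\omega}\cdot x)\,d\omega$$
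have norm at most $\kappa\|\beta\|^2\|x\|^2$.
\end{lem}

\begin{proof}
Fell's unitary $(W\zeta)(g)=\pi(g)\zeta(g)$ on $H_\pi\otimes L^2(G)$ conjugates $1\otimes\lambda$ to $\pi\otimes\lambda$. Let $\Delta(x)=W(1\otimes x)W^*$ and $\iota_\alpha\zeta=\alpha\otimes\zeta$. Then
$$\pi_{\alpha,\beta}\cdot x=\iota_\beta^*\Delta(x)\iota_\alpha,$$
since both sides are weak$^*$ continuous in $x$ and agree on $\lambda(G)$. As $\Delta$ is a $*$-homomorphism, the three parts follow from $\iota_\alpha\iota_\alpha^*\leq\|\alpha\|^2$, $\sum_i\iota_{e_i}\iota_{e_i}^*=1$ and $\int\iota_{\alpha_\omega}\iota_{\alpha_\omega}^*d\omega\leq\kappa$, respectively.
\end{proof}

For a set $J$, let $M_J(G)=\ell^\infty(J,\VN(G))$. This von Neumann algebra is a $B(G)$-module, and Lemma \ref{L:Fell} holds in it coordinatewise. It allows us to treat all even duals at once.

\begin{lem}\label{L:even}
For each $m\geq1$, there is a set $J$ such that $A(G)^{(2m)}$ is isometric to a submodule of $M_J(G)^*$.
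\end{lem}

\begin{proof}
Let $E$ be a Banach module. Let $J$ be the directed set of weak$^*$ neighborhoods of $0$ in $E^{**}$, and fix an ultrafilter containing its tails. The weak$^*$ limit along this ultrafilter is a module map $\ell^\infty(J,E)\to E^{**}$. By Goldstine's theorem, it maps the unit ball onto the unit ball. Starting with $E=\VN(G)$ and iterating, we see that $A(G)^{(2m-1)}$ is a quotient module of some $M_J(G)$. Now take adjoints.
\end{proof}

\section{Hilbert modules and the second dual}\label{S:Hilbert}

If $\mu$ is a finite positive Borel measure on $G$, then $L^2(\mu)$ is an $A(G)$-module under pointwise multiplication.

\begin{thm}\label{T:Hilbert}
Let $G$ be non-discrete and second countable, let $\mu$ be a Borel probability measure on $G$, and let $v_0\in A(G)$ be non-zero in $L^2(\mu)$. Then there is a contractive module map $j\colon L^2(\mu)\to A(G)^{**}$ with $j(v_0)\neq0$.
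\end{thm}

\begin{proof}
Extend $v_0$ to a dense sequence $v_0,v_1,\dots$ in $A(G)$. Choose finitely supported probability measures $\mu_i$ converging weak$^*$ to $\mu$. Choose probability densities $f_i\in C_c(G)$, with supports shrinking to $e$, such that $\lambda(f_i)$ is self-adjoint. Then $P_i=1-\lambda(f_i)$ tends strongly to $0$.

Fix $i$, and write $\mu_i=\sum_km_k\delta_{g_k}$ with distinct $g_k$. For a compact neighborhood $U$ of $e$, put
$$\zeta=|U|^{-1/2}1_U,\qquad b_k=\lambda_{\zeta,\lambda(g_k)\zeta}.$$
As $U$ shrinks to $e$, these functions have three properties.

First, the vectors $\lambda(g_k)\zeta$ are eventually orthonormal, and then $\|\sum c_kb_k\|\leq(\sum|c_k|^2)^{1/2}$ for all scalars $c_k$. Secondly, $\|b_k\|=1$ and $\supp b_k\subseteq g_kUU^{-1}$, so synthesis at $g_k$ gives $\|vb_k-v(g_k)b_k\|\to0$ for every $v\in A(G)$. Thirdly, $\|\zeta\|_1\to0$ because $G$ is not discrete. Hence $\|\lambda(f_i)\lambda(g)\zeta\|_2\to0$ for each $g$, and so
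$$\sup_{\|x\|\leq1}|\la x-P_ixP_i,b_k\ra|\to0.$$

Put $w_i=\sum_k\pm m_k^{1/2}b_k$. Taking $U$ small, and then choosing the signs by applying (B) to the functionals $m_k^{1/2}v_0(g_k)b_k$, we obtain $\|w_i\|\leq1$ and
\begin{align}
\|v_lw_i\|&\leq\|v_l\|_{L^2(\mu_i)}+1/i\qquad(l\leq i),\label{E:upper}\\
\|v_0w_i\|&\geq c\|v_0\|_{L^2(\mu_i)}-1/i,\label{E:lower}\\
|\la x-P_ixP_i,v_0w_i\ra|&\leq\|x\|/i\qquad(x\in\VN(G)).\label{E:escape}
\end{align}

By \eqref{E:lower} and \eqref{E:escape}, there are contractions $x_i$ with $\liminf|\la P_ix_iP_i,v_0w_i\ra|>0$. The bounded sequence $(P_ix_iP_i)$ tends to $0$ in the strong$^*$ topology. Thus, by (A), the sequence $(v_0w_i)$ is not weakly null. Choose a free ultrafilter along which its weak$^*$ limit in $A(G)^{**}$ is non-zero, and let $j(v)$ be the weak$^*$ limit of $(vw_i)$ along this ultrafilter. Then $j$ is a module map on $A(G)$. By \eqref{E:upper} and density, $\|j(v)\|\leq\|v\|_{L^2(\mu)}$ for all $v\in A(G)$, so $j$ extends to $L^2(\mu)$.
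\end{proof}

The projection used in the next lemma is well known; see \cite{KL}.

\begin{lem}\label{L:subgroup}
Let $H$ be an open or compact subgroup of $G$. If $A(G)$ is $2$-weakly amenable, then so is $A(H)$.
\end{lem}

\begin{proof}
Let $r\colon A(G)\to A(H)$ be restriction, and identify $\VN(H)$ with $(\ker r)^\perp$. We claim that there is a bounded module projection $P$ of $\VN(G)$ onto $\VN(H)$. If $H$ is open, take $Px=1_H\cdot x$. If $H$ is compact and $U$ is a compact neighborhood of $e$, let $\psi_U=\lambda_{\zeta,\zeta}$ with $\zeta=|HU|^{-1/2}1_{HU}$. This function has norm one, equals $1$ on $H$, and is supported in $HUU^{-1}H$. Let $P$ be a point-weak$^*$ cluster point of the maps $x\mapsto\psi_U\cdot x$. It fixes $\VN(H)$, and its range lies in $\VN(H)$ because $H$ is a set of synthesis.

If $D\colon A(H)\to A(H)^{**}$ is a non-zero bounded derivation, then so is $P^*Dr\colon A(G)\to A(G)^{**}$.
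\end{proof}

\begin{cor}\label{C:Sobolev}
Let $G$ be a Lie group. Suppose that there are $X\neq0$ in its Lie algebra and a probability measure $\mu$ on $G_e$ such that
\begin{equation}\label{E:Sobolev}
\|Xu\|_{L^2(\mu)}\leq C\|u\|_{A(G_e)}\qquad(u\in C_c^\infty(G_e)).
\end{equation}
Then $A(G)$ is not $2$-weakly amenable.
\end{cor}

\begin{proof}
By Lemma \ref{L:subgroup}, we may assume that $G$ is connected. Then $X$ extends to a bounded derivation $A(G)\to L^2(\mu)$. Choose $u\in C_c^\infty(G)$ such that $v_0=Xu$ is non-zero at a point of $\supp\mu$, and compose the derivation with the map of Theorem \ref{T:Hilbert}.
\end{proof}

\section{Construction of derivations}\label{S:construct}

\begin{prop}\label{P:compact}
Let $K$ be a compact simple Lie group of rank at least two. Then $A(K)$ is not $2$-weakly amenable.
\end{prop}

\begin{proof}
Fix $X\neq0$. Let $\pi$ be irreducible with highest weight $\Lambda$, and let $n=\max_i\la\Lambda,\alpha_i^\vee\ra$, where the $\alpha_i^\vee$ are the simple coroots. Then $\|d\pi(X)\|\leq Cn$. In Weyl's formula
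$$\dim\pi=\prod_{\alpha>0}\frac{\la\Lambda+\rho,\alpha^\vee\ra}{\la\rho,\alpha^\vee\ra},$$
all factors are at least $1$. The factors belonging to a maximizing simple coroot and to the highest coroot are at least $cn$. These two coroots differ because the rank is at least two. Hence $\dim\pi\geq cn^2$. By Schur orthogonality,
$$\|X\pi_{\alpha,\beta}\|_{L^2(K)}=(\dim\pi)^{-1/2}\|d\pi(X)\alpha\|\|\beta\|\leq C\|\alpha\|\|\beta\|$$
for all vectors $\alpha,\beta$. Every $u\in A(K)$ is a sum of coefficients of irreducible representations with $\sum\|\alpha\|\|\beta\|=\|u\|$. Thus \eqref{E:Sobolev} holds for the Haar measure.
\end{proof}

For non-compact groups, we replace the dimension formula by an estimate on orbits in the dual of an abelian subalgebra.

\begin{lem}\label{L:orbit}
Let $G$ be a connected Lie group, let $V$ be an abelian subalgebra of its Lie algebra, and let $X\in V$. Give $V^*$ the maximum norm in some basis. Let $\tau$ be a probability measure on the normalizer of $V$ in $G$, and write $\gamma^*\xi=\xi\circ\Ad\gamma|_V$. Suppose that
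\begin{equation}\label{E:orbit}
\tau\{\gamma:|\gamma^*\xi-\xi'|\leq1\}\leq\frac{C}{1+\xi'(X)^2}\qquad(\xi,\xi'\in V^*).
\end{equation}
Then \eqref{E:Sobolev} holds for some probability measure $\mu$.
\end{lem}

\begin{proof}
Write $\lambda(\exp v)=\int e^{i\xi(v)}dE(\xi)$ for $v\in V$, where $E$ is a spectral measure on $V^*$. Partition $V^*$ into unit cubes $Q$ with centers $\xi_Q$. Let $\phi$ be a probability density on $V$ whose Fourier transform has compact support. For $\alpha',\beta'\in L^2(G)$, put $\sigma=\la E(\cdot)\alpha',\beta'\ra$. Expanding the square, we get
\begin{align*}
\int_V|\la\lambda(\exp v)\alpha',\beta'\ra|^2\phi(v)dv&\leq C\sum_Q|\sigma|(Q)^2\\
&\leq C\sum_Q\|E(Q)\alpha'\|^2\|E(Q)\beta'\|^2.
\end{align*}

Let $\mu$ be the image of $d\tau(\gamma)\phi(v)dv$ under $(\gamma,v)\mapsto\gamma\exp v$. Let $u=\lambda_{\alpha,\beta}$, where $\alpha$ is a smooth vector. Apply the last inequality with $\alpha'=d\lambda(X)\alpha$ and $\beta'=\lambda(\gamma)^{-1}\beta$. We have
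$$\|E(Q)\alpha'\|^2\leq C(1+\xi_Q(X)^2)\|E(Q)\alpha\|^2.$$
Also $\|E(Q)\beta'\|^2=\nu\{\xi:\gamma^*\xi\in Q\}$, where $\nu=\la E(\cdot)\beta,\beta\ra$. By Fubini's theorem and \eqref{E:orbit}, the integral of this quantity over $\gamma$ is at most $C\|\beta\|^2/(1+\xi_Q(X)^2)$. Summing over $Q$ gives $\|Xu\|_{L^2(\mu)}\leq C\|\alpha\|\|\beta\|$.

Finally, let $u\in C_c^\infty(G)$, and write $u=\lambda_{\alpha,\beta}$ with $\|u\|=\|\alpha\|\|\beta\|$. Let $f$ run through smooth probability densities with supports shrinking to $e$, and put $u_f=\lambda_{\lambda(f)\alpha,\beta}$. The estimate applies to $u_f$, and $Xu_f\to Xu$ uniformly.
\end{proof}

\begin{prop}\label{P:noncompact}
Let $G$ be a Lie group whose Lie algebra contains one of the following:\\
{\rm (i)} a copy of $\mathfrak{sl}(2,\C)$;\\
{\rm (ii)} elements $A,P,Q$ and $Z\neq0$ with $[A,Q]=Q$, $[A,Z]=2Z$, $[P,Q]=Z$ and $[P,Z]=[Q,Z]=0$;\\
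{\rm (iii)} the five-dimensional Heisenberg algebra.\\
Then $A(G)$ is not $2$-weakly amenable.
\end{prop}

\begin{proof}
By Corollary \ref{C:Sobolev} and Lemma \ref{L:orbit}, it is enough to verify \eqref{E:orbit} for some $X\neq0$. We may suppose that $|\xi'(X)|$ is large and that the set in \eqref{E:orbit} is non-empty. In each case, $\tau$ is the image of Lebesgue measure under a map $(s,t)\mapsto\gamma$ on $[0,1]^2$.

(i) Let $V\cong\C$ be the strictly upper triangular subalgebra, and let $0\neq X\in V$. Exponentiating diagonal elements, we obtain $\gamma$ with $\gamma^*\xi=e^{s+it}\xi$ on $V^*\cong\C$. The condition in \eqref{E:orbit} confines $(s,t)$ to a set of diameter $O(|\xi'|^{-1})$.

(ii) Let $V$ have basis $Q,Z$, let $X=Z$, and let $\gamma=\exp(tP)\exp(sA)$. Then
$$\gamma^*(\xi_1,\xi_2)=(e^s(\xi_1+t\xi_2),\,e^{2s}\xi_2).$$
The condition forces $|\xi_2|\geq c|\xi_2'|$. It therefore confines $s$, and then $t$ for each $s$, to an interval of length $O(|\xi_2'|^{-1})$.

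(iii) Take a standard basis with $[P_i,Q_i]=Z$. Let $V$ have basis $Q_1,Q_2,Z$, let $X=Z$, and let $\gamma=\exp(sP_1+tP_2)$. Then $\gamma^*\xi=(\xi_1+s\xi_3,\xi_2+t\xi_3,\xi_3)$, and both $s$ and $t$ are confined to intervals of length $O(|\xi_3'|^{-1})$.
\end{proof}

\begin{thm}\label{T:negative}
Let $G$ be a Lie group whose Lie algebra has a simple subalgebra $\fs$ with $\dim\fs>3$. Then $A(G)$ is not $2$-weakly amenable.
\end{thm}

\begin{proof}
If $\fs$ is compact, then its analytic subgroup is compact and has rank at least two. Proposition \ref{P:compact} and Lemma \ref{L:subgroup} apply.

Otherwise $\fs$ has an irreducible system of restricted roots (see \cite[Chapter VI]{K}). Let $\theta$ be the highest root and $A$ its coroot. Every root other than $\pm\theta$ takes the value $0$ or $\pm1$ at $A$. Thus $\fs=\bigoplus_{|k|\leq2}\fs_k$ under $\operatorname{ad}A$, and $\fs_{\pm2}$ are the root spaces of $\pm\theta$.

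Suppose that $\fs_1\neq0$. A non-zero $Y\in\fs_{-2}$ belongs to an $\mathfrak{sl}_2$-triple with $A$, so $\operatorname{ad}Y$ maps $\fs_1$ onto $\fs_{-1}$. The Killing form $B$ pairs $\fs_{-1}$ non-degenerately with $\fs_1$. Hence there are $P,Q\in\fs_1$ with $B(Y,[P,Q])=B([Y,P],Q)\neq0$. Since $\fs_3=0$, Proposition \ref{P:noncompact}(ii) applies with $Z=[P,Q]$.

If $\fs_1=0$, then all other roots are orthogonal to $\theta$, and irreducibility leaves only $\pm\theta$. By the classification in real rank one, $\fs\cong\mathfrak{so}(k,1)$, and $k\geq3$. So $\fs$ contains $\mathfrak{so}(3,1)\cong\mathfrak{sl}(2,\C)$, and Proposition \ref{P:noncompact}(i) applies.
\end{proof}

\section{Coherent states on three-dimensional groups}\label{S:coherent}

By a {\it model group} we mean one of the following unimodular groups $S$, together with the indicated circle subgroup $T$ and smooth positive definite function $z$:
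\begin{itemize}
\item $SO(3)=SU(2)/\{\pm1\}$, with $T$ diagonal and $z(g)=g_{11}^2$;
\item $PSL(2,\R)=SU(1,1)/\{\pm1\}$, with $T$ diagonal and $z(g)=g_{11}^{-2}$;
\item the reduced Heisenberg group $\C\times\mathbb{T}$ with product
$$(w,\tau)(w',\tau')=(w+w',\tau\tau'e^{i\operatorname{Im}w\overline{w'}}),$$
with $T$ the center and $z(w,\tau)=\tau e^{-|w|^2/2}$.
\end{itemize}
In each case, $z$ vanishes at infinity, $z|_T$ is a non-trivial character, and $|z|<1$ off $T$. Moreover,
$$z^n(g)=\la\pi_n(g)\eta_n,\eta_n\ra\qquad(n\geq1),$$
where $\eta_n$ is a smooth unit vector and the $\pi_n$ are pairwise inequivalent, irreducible and square-integrable, with formal degrees $cn\leq d_n\leq Cn$. They are, respectively, the representation of dimension $2n+1$, a discrete series representation of extreme weight $2n$, and the Schr\"odinger representation with central character $\tau^n$ (see \cite{Pe}). In particular, $z\in A(S)\cap L^2(S)$. The orthogonality relations \cite[Chapter 14]{D} and Bessel's inequality give
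\begin{equation}\label{E:orth}
\int_S|\la\pi_n(g)\alpha,\beta\ra|^2dg=\frac{\|\alpha\|^2\|\beta\|^2}{d_n},\qquad\sum_nd_n\|\pi_n(f)\|_{HS}^2\leq\|f\|_2^2
\end{equation}
for $f\in L^2(S)$, where $\pi_n(f)$ is defined weakly.

Fix a basis $X_1,X_2,X_3$ of the Lie algebra of $S$. For a word $I$ of length $|I|\leq2$ in the indices, let $X^I$ be the corresponding product. Up to sign, $\|d\pi_n(X^I)\eta_n\|^2$ is a derivative of $z^n$ at $e$ of order $2|I|$. Hence
\begin{equation}\label{E:vector}
\|d\pi_n(X^I)\eta_n\|\leq Cn^{|I|}.
\end{equation}
For $a\in S$, put $z_a(g)=z(a^{-1}g)$ and $k_a(g)=z(a^{-1}ga)$. Thus
$$z_a^n(g)=\la\pi_n(g)\eta_n,\pi_n(a)\eta_n\ra,\qquad k_a^n(g)=\la\pi_n(g)\pi_n(a)\eta_n,\pi_n(a)\eta_n\ra.$$

Let $G$ be any locally compact group, and let $p\colon G\to S$ be a continuous homomorphism. We let $B(S)$ act on $\VN(G)$ by $v\cdot x=(v\circ p)\cdot x$. Lemma \ref{L:Fell} then applies to the representations of $S$.

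\begin{thm}\label{T:key}
Let $K\subseteq S$ be compact. For $x\in\VN(G)$, write $y_b=\bar z_b^{\,2n}\cdot x$. Then
$$\varepsilon_n:=\sup_{\|x\|\leq1}\Big\|\int_K\int_Kk_a^n\cdot(y_by_b^*)\,da\,db\Big\|\longrightarrow0\qquad(n\to\infty).$$
\end{thm}

\begin{proof}
Let $n$ be large and $\|x\|\leq1$. Consider the positive operators
$$R_{n,j}=\int_K\int_Kk_a^{n+j}\cdot(y_by_b^*)\,da\,db\qquad(0\leq j\leq n).$$
All constants below are independent of $n$ and $x$.

{\it Step 1.} We show that
\begin{equation}\label{E:sum}
\Big\|\sum_{j=0}^nR_{n,j}\Big\|\leq C.
\end{equation}
For each $j$, choose an orthonormal basis $(e_i)$ of the space of $\pi_{n+j}$. For $\omega=(j,i,a,b)$ with $a,b\in K$, put
$$w_\omega(g)=\la\pi_{n+j}(g)e_i,\pi_{n+j}(a)\eta_{n+j}\ra\,\overline{z_b^{2n}(g)}.$$
Let $d\omega$ denote summation in $j,i$ and integration in $a,b$. By Lemma \ref{L:Fell}(ii),
$$\sum_jR_{n,j}=\int(w_\omega\cdot x)(w_\omega\cdot x)^*d\omega.$$

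Let $\tilde X$ denote the right-invariant vector field of $X$. We have $\tilde X\pi_{\alpha,\beta}=-\pi_{\alpha,d\pi(X)\beta}$ and $d\pi(X)\pi(a)=\pi(a)d\pi(\Ad(a^{-1})X)$. Therefore $\tilde X^Iw_\omega$ is a linear combination, with coefficients bounded for $a,b\in K$, of the functions
$$h_\omega(g)=\la\pi_{n+j}(g)e_i,\pi_{n+j}(a)\eta'\ra\,\overline{\la\pi_{2n}(g)\eta_{2n},\pi_{2n}(b)\eta''\ra},$$
where $\eta'=d\pi_{n+j}(X^{I'})\eta_{n+j}$, $\eta''=d\pi_{2n}(X^{I''})\eta_{2n}$ and $|I'|+|I''|=|I|$. Given $\phi\in L^2(S)$, let $f_b$ be the product of $\phi$ and the second factor of $h_\omega$. Then $\int_S\phi h_\omega=\la\pi_{n+j}(f_b)e_i,\pi_{n+j}(a)\eta'\ra$. We apply \eqref{E:orth} successively in $a$, $j$ and $b$, together with \eqref{E:vector}:
\begin{align*}
\int\Big|\int_S\phi h_\omega\Big|^2d\omega
&\leq Cn^{2|I'|-1}\int_K\sum_j\|\pi_{n+j}(f_b)\|_{HS}^2\,db\\
&\leq Cn^{2|I'|-2}\int_K\|f_b\|_2^2\,db\\
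&\leq Cn^{2|I|-3}\|\phi\|_2^2.
\end{align*}

Let $\mathcal W$ be the space of smooth functions $w$ on $S$ with $\tilde X^Iw\in L^2(S)$ for $|I|\leq2$. Put $\mathcal H=\bigoplus_{|I|\leq2}L^2(S)$ and $\alpha(w)=(n^{-|I|}\tilde X^Iw)_I\in\mathcal H$. We have just proved that
\begin{equation}\label{E:Bessel}
\int|\la\alpha(w_\omega),\gamma\ra|^2d\omega\leq Cn^{-3}\|\gamma\|^2\qquad(\gamma\in\mathcal H).
\end{equation}
Let $B_n$ be the ball of radius $1/n$ about $e$ in exponential coordinates. The Sobolev inequality in dimension three, after rescaling, reads
\begin{equation}\label{E:local}
|w(e)|^2\leq Cn^3\sum_{|I|\leq2}n^{-2|I|}\int_{B_n}|\tilde X^Iw|^2.
\end{equation}
So there is $\beta\in\mathcal H$ with $\|\beta\|^2\leq Cn^3$ and $w(e)=\la\alpha(w),\beta\ra$ for all $w\in\mathcal W$. Right translation gives a unitary representation $\rho$ on $\mathcal H$. It preserves $\mathcal W$ and commutes with the fields $\tilde X$. Hence
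$$w(g)=\la\rho(g)\alpha(w),\beta\ra\qquad(w\in\mathcal W,\ g\in S).$$
Now \eqref{E:sum} follows from \eqref{E:Bessel} and Lemma \ref{L:Fell}(iii).

{\it Step 2.} Suppose that $S$ is the reduced Heisenberg group. The functions $w_\omega$ with $j=0$ lie in the translation invariant subspace of $\mathcal W$ defined by $w(\tau g)=\tau^{-n}w(g)$ for $\tau\in T$. For such $w$, each $|\tilde X^Iw|$ is $T$-invariant. Since $B_n$ has at least $cn$ disjoint translates by $T$, \eqref{E:local} improves to $|w(e)|^2\leq Cn^2\|\alpha(w)\|^2$. On this subspace we may therefore take $\|\beta\|^2\leq Cn^2$. The end of Step 1 now gives $\|R_{n,0}\|\leq C/n$, as required.

{\it Step 3.} Suppose that $S$ is $SO(3)$ or $PSL(2,\R)$. We claim that, for fixed $j$,
\begin{equation}\label{E:slow}
\sup_{\|x\|\leq1}\|R_{n,j}-R_{n,0}\|\to0\qquad(n\to\infty).
\end{equation}
Granting this, \eqref{E:sum} and positivity give $m\limsup_n\varepsilon_n\leq C$ for every $m$, which proves the theorem.

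Distinct conjugates of $T$ intersect trivially, so $aTa^{-1}\cap bTb^{-1}=\{e\}$ for almost every $(a,b)$. Fix such a pair, and put $f=k_a^j-1$. By dominated convergence, it suffices to show that $(fk_a^n)\cdot(y_by_b^*)\to0$ uniformly in $x$. Since $f(e)=0$ and $\{e\}$ is a set of synthesis, $f$ is a limit in $B(S)$ of functions vanishing near $e$. So we may assume that $f$ vanishes on an open neighborhood $O$ of $e$.

Choose a compact neighborhood $U$ of $T$ with
$$aUa^{-1}\cap bUU^{-1}b^{-1}\subseteq O,$$
and choose $\chi\in C_c^\infty(S)$, supported in $U$ and equal to $1$ near $T$. The closed ideal $\mathcal I=\{v\in A(S):(1-\chi)v=0\}$ has its hull in $\supp(1-\chi)$, where $\sup|z|<1$. By the spectral radius formula in $A(S)/\mathcal I$,
$$\|(1-\chi)z^n\|\leq\|1-\chi\|\,\|z^n+\mathcal I\|\to0.$$
Thus, with an error tending to $0$ uniformly in $x$, we may replace $k_a^n$ by a function $k'$ supported in $aUa^{-1}$, and $y_b$ by $w\cdot x$ with $w$ supported in $bU$. The function $fk'$ vanishes on $(bU)(bU)^{-1}$. Hence
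$$(fk')\cdot\big((w\cdot x)(w\cdot x')^*\big)=0$$
for $x,x'\in\lambda(G)$. By separate weak$^*$ continuity, this holds for all $x,x'\in\VN(G)$. This proves \eqref{E:slow}.
\end{proof}

\section{Vanishing of derivations}\label{S:vanish}

We keep the notation of Section \ref{S:coherent}, and write $M=M_J(G)$ for an arbitrary set $J$. The use of truncation in the next proof is in the spirit of Haagerup and Musat \cite{HM}.

\begin{prop}\label{P:test}
Let $\delta\colon A(S)\to M^*$ be a bounded derivation, and let $K\subseteq S$ be compact. Then
$$\Psi_n:=\int_K\bar z_a^{\,2n}\cdot\delta(z_a^{2n})\,da\longrightarrow0\quad\text{in norm}.$$
\end{prop}

\begin{proof}
Assume that $\|\delta\|\leq1$. For each $n$, the formula
$$\la\Theta_ny,\beta\ra=\la\delta((\pi_n)_{\eta_n,\beta}),y\ra$$
defines a linear contraction $\Theta_n$ from $M$ into the space of $\pi_n$, and $|\la\delta(z_a^n),y\ra|\leq\|\Theta_ny\|$ for all $a$. By (C) and the Cauchy--Schwarz inequality, every norm continuous family $(u_a)$ in $M$ satisfies
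\begin{equation}\label{E:GT}
\Big|\int_K\la\delta(z_a^n),u_a\ra da\Big|^2\leq|K|\Big(\Big\|\int_Ku_a^*u_a\,da\Big\|+\Big\|\int_Ku_au_a^*\,da\Big\|\Big).
\end{equation}

Let $x\in M$ with $\|x\|\leq1$, and put $y_a=\bar z_a^{\,2n}\cdot x$. Then
$$\la\Psi_n,x\ra=\int_K\la\delta(z_a^{2n}),y_a\ra da.$$
By \eqref{E:orth} and Lemma \ref{L:Fell}(iii), applied to the conjugate of $\pi_{2n}$, we have $\int_Ky_a^*y_a\,da\leq d_{2n}^{-1}$. Fix $\theta>0$. Let $q\in M$ be the spectral projection of $R=\int_Ky_by_b^*\,db$ for the interval $(\theta,\infty)$, so that
$$(1-q)R(1-q)\leq\theta,\qquad q\leq\theta^{-1}R.$$
Applying \eqref{E:GT} at level $2n$, we get
$$\Big|\int_K\la\delta(z_a^{2n}),(1-q)y_a\ra da\Big|^2\leq|K|(d_{2n}^{-1}+\theta).$$

For the other part, we use $\delta(z_a^{2n})=2z_a^n\cdot\delta(z_a^n)$. This gives
$$\la\delta(z_a^{2n}),qy_a\ra=2\la\delta(z_a^n),u_a\ra,\qquad u_a=z_a^n\cdot(qy_a).$$
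By Lemma \ref{L:Fell}(i), and since $\|y_a\|\leq1$,
$$u_a^*u_a\leq z^n\cdot(y_a^*y_a),\qquad u_au_a^*\leq k_a^n\cdot(qy_ay_a^*q)\leq k_a^n\cdot q\leq\theta^{-1}k_a^n\cdot R.$$
Hence $\|\int_Ku_a^*u_a\,da\|\leq d_{2n}^{-1}$. Theorem \ref{T:key}, applied in each coordinate of $M$, gives $\|\int_Ku_au_a^*\,da\|\leq\varepsilon_n/\theta$. Using \eqref{E:GT} at level $n$, we conclude that
$$\|\Psi_n\|\leq|K|^{1/2}\Big((d_{2n}^{-1}+\theta)^{1/2}+2(d_{2n}^{-1}+\varepsilon_n/\theta)^{1/2}\Big).$$
Let $n\to\infty$, and then $\theta\to0$.
\end{proof}

To identify the limit of $\Psi_n$, we need the standard description of derivations on smooth functions.

\begin{lem}\label{L:smooth}
Let $L$ be a connected Lie group, and let $X_1,\dots,X_k$ be a basis of its Lie algebra. Let $E$ be a Banach space with a continuous unital action of $C^\infty(L)$, and suppose that all functions vanishing on some fixed compact set $F$ act as zero. If $\delta\colon C^\infty(L)\to E$ is a continuous derivation, then there are $\Phi_1,\dots,\Phi_k\in E$ with $\delta(f)=\sum_l(X_lf)\cdot\Phi_l$ for all $f$.
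\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(L)$, and let $t=(t_1,\dots,t_k)$ be smooth functions on $L$ which are coordinates near $\supp\chi$. The chain rule $\delta(P\circ t)=\sum_i(\partial_iP\circ t)\cdot\delta(t_i)$ holds for polynomials $P$, and so for all $P\in C^\infty(\R^k)$. If $h$ vanishes near $\supp\chi$, then $h=\psi h$ for a smooth $\psi$ with $\chi\psi=0$, whence $\chi\cdot\delta(h)=0$. Every $f$ agrees with some $P\circ t$ near $\supp\chi$. Therefore
$$\chi\cdot\delta(f)=\sum_i\Big(\chi\frac{\partial f}{\partial t_i}\Big)\cdot\delta(t_i).$$
Express the fields $\chi\,\partial/\partial t_i$ in terms of the $X_l$, and sum over finitely many such $\chi$ whose sum is $1$ on $F$.
\end{proof}

\begin{defn}\label{D:adm}
A connected Lie group $L$ with Lie algebra $\fl$ is {\it admissible} if $\fl^*$ is spanned by the functionals of the following two kinds:\\
{\rm (a)} those vanishing on $[\fl,\fl]$;\\
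{\rm (b)} those factoring through $dp$, where $p$ is a continuous homomorphism from $L$ into a model group.
\end{defn}

\begin{prop}\label{P:vanish}
Let $N$ be a compact normal subgroup of $G$ such that $L=G/N$ is admissible. Then every bounded derivation $D\colon A(G)\to M^*$ vanishes on $A(L)$.
\end{prop}

\begin{proof}
Fix $v\in A(L)$ with compact support $F$, and put
$$\delta(f)=v\cdot D(fv)-fv\cdot D(v)\qquad(f\in B(L)).$$
Applying $D$ to the identity $(fv)(f'v)=(ff'v)v$ shows that $\delta$ is a bounded derivation. On $A(L)$ it equals $v^2\cdot D$. It suffices to prove that this restriction is zero for every $v$. Indeed, polarization then shows that $D$ vanishes on products of three compactly supported elements, and these are dense in $A(L)$.

Let $E$ be the closure of $v\cdot M^*$. Both $\delta(f)\in E$ and the action of $f$ on $E$ depend only on $f|_F$. Using a cut-off function, we may therefore define them for all $f\in C^\infty(L)$. By Lemma \ref{L:smooth}, $\delta(f)=\sum_l(X_lf)\cdot\Phi_l$ for smooth $f$. Put $\Phi(\xi)=\sum_l\xi(X_l)\Phi_l$ for $\xi\in\fl^*$. We must show that $\Phi(\xi)=0$ for both kinds of functionals in Definition \ref{D:adm}.

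(a) There is a local homomorphism $h$ from a neighborhood of $e$ to $\R$ with differential $\xi$. Let $\alpha\in C_c^\infty(L)$ be non-negative, with $\|\alpha\|_2=1$ and sufficiently small support about $e$. Put $\phi=\lambda_{\alpha,\alpha}$, where $\lambda$ is the regular representation of $L$. For real $t$, the function $u_t=e^{ith}\phi$ equals $\lambda_{\alpha_t,\alpha_t}$ with $\alpha_t=e^{-ith}\alpha$. Hence $\|u_t\|=1$, and
$$u_{-t}\cdot\delta(u_t)=it\phi^2\cdot\Phi(\xi)+\phi\cdot\delta(\phi)$$
is bounded in $t$. So $\phi^2\cdot\Phi(\xi)=0$. The same argument applies to left translates. A finite sum of left translates of $\phi^2$ is strictly positive on $F$, and so $\Phi(\xi)=0$.

(b) Let $p\colon L\to S$ be a continuous homomorphism into a model group, and put $Y_l=dp(X_l)$. Choose compact neighborhoods $F'$ of $p(F)$ and $U$ of $T$, and let $K=F'U^{-1}$. Apply Proposition \ref{P:test} to the derivation $f\mapsto\delta(f\circ p)$. It says that $\Psi_n\to0$, where
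$$\Psi_n=\sum_l(c_{l,n}\circ p)\cdot\Phi_l,\qquad c_{l,n}(g)=\int_K(\bar z^{\,2n}\,Y_lz^{2n})(a^{-1}g)\,da.$$
The differential of $z$ at $e$ is $i\xi_0$, where $\xi_0$ is a real functional which is non-zero on the Lie algebra of $T$. By the orthogonality relations, the last integral taken over all of $S$ is the constant
$$d_{2n}^{-1}\la d\pi_{2n}(Y_l)\eta_{2n},\eta_{2n}\ra=2nd_{2n}^{-1}\,i\xi_0(Y_l).$$
If $g\in F'$ and $a\notin K$, then $a^{-1}g\notin U$. All left-invariant derivatives of $z$ are bounded. Hence the derivatives of order $r$ of the integral over $S\setminus K$ are bounded on $F'$, for large $n$, by
$$C_rn^{r+1}\int_{S\setminus U}|z|^{4n-r-1}.$$
This tends to $0$, since $z\in L^2(S)$ and $\sup_{S\setminus U}|z|<1$. It follows that
$$\Psi_n-2nd_{2n}^{-1}\,i\Phi(\xi_0\circ dp)\to0.$$
As $d_{2n}\leq Cn$, we obtain $\Phi(\xi_0\circ dp)=0$.

We may compose $p$ with any inner automorphism of $S$. The coadjoint orbit of $\xi_0$ spans the dual of the Lie algebra of $S$. For the two simple groups this follows from irreducibility, and in the Heisenberg case the orbit is an affine plane missing the origin. Thus $\Phi$ vanishes on every functional that factors through $dp$.
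\end{proof}

\begin{thm}\label{T:positive}
Suppose that every neighborhood of $e$ in $G$ contains a compact normal subgroup $N$ such that $G/N$ is a Lie group with admissible identity component. Then $A(G)$ is $2m$-weakly amenable for every $m\geq1$.
\end{thm}

\begin{proof}
By Lemma \ref{L:even}, it suffices to show that every bounded derivation $D\colon A(G)\to M_J(G)^*$ is zero. Take $N$ as in the statement, and let $H$ be the open subgroup with $H/N=(G/N)_e$. Products are dense in $A(H)$, so $D$ maps $A(H)$ into $1_H\cdot M_J(G)^*\cong M_J(H)^*$. By Proposition \ref{P:vanish}, $D$ vanishes on $A(H/N)$.

Conjugating $D$ by a left translation of $A(G)$, and by the corresponding left multiplication on $M_J(G)$, gives another bounded derivation. So $D$ vanishes on all left translates of $A(H/N)$, which span a dense subspace of $A(G/N)$. Finally, the averages of any $u\in A(G)$ over $N$ converge to $u$ as $N$ shrinks. Hence $D=0$.
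\end{proof}

\section{Compact, reductive and Heisenberg groups}\label{S:groups}

Suppose that the Lie algebra of a connected Lie group $L$ is a direct sum of copies of $\R$, $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\R)$. Then $L$ is admissible. Indeed, the adjoint action on a simple ideal is a homomorphism onto $SO(3)$ or $PSL(2,\R)$, and its differential is the projection onto that ideal. We also recall that $2m$-weak amenability implies 2-weak amenability, since $A^{**}$ is a submodule of $A^{(2m)}$.

\begin{thm}\label{T:compact}
Let $G$ be a compact group. Then the following are equivalent:\\
{\rm (i)} $A(G)$ is $2$-weakly amenable;\\
{\rm (ii)} $A(G)$ is $2m$-weakly amenable for every $m\geq1$;\\
{\rm (iii)} every simple Lie quotient of $G_e$ is $SU(2)$ or $SO(3)$.
\end{thm}

\begin{proof}
Clearly (ii) implies (i). Assume (i). By the structure theorem \cite[Theorem 9.24]{HoM}, $G_e$ is the quotient of $Z\times\prod_iK_i$ by a closed, totally disconnected, central subgroup. Here $Z$ is abelian and the $K_i$ are simply connected compact simple Lie groups. The image of $K_i$ is a compact simple subgroup of $G$ of the same rank. By Lemma \ref{L:subgroup} and Proposition \ref{P:compact}, this rank is one. Every simple Lie quotient of $G_e$ is locally isomorphic to some $K_i$, so (iii) holds.

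Assume (iii). By the Peter--Weyl theorem, $G$ has arbitrarily small closed normal subgroups $N$ such that $G/N$ is a Lie group. The group $(G/N)_e$ is a quotient of $G_e$, so its Lie algebra is a sum of copies of $\R$ and $\mathfrak{su}(2)$. Theorem \ref{T:positive} gives (ii).
\end{proof}

Let $\Hb_k$ denote the simply connected Heisenberg group of dimension $2k+1$.

\begin{thm}\label{T:Lie}
Let $m\geq1$. Then:\\
{\rm (i)} if $G$ is a Lie group with reductive Lie algebra, then $A(G)$ is $2m$-weakly amenable if and only if every simple ideal of that algebra is $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$;\\
{\rm (ii)} for $k\geq1$, $A(\Hb_k)$ is $2m$-weakly amenable if and only if $k=1$.
\end{thm}

\begin{proof}
(i) The two algebras named are the only real simple Lie algebras of dimension at most three. So necessity follows from Theorem \ref{T:negative}, and sufficiency from Theorem \ref{T:positive} with $N=\{e\}$.

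(ii) The group $\Hb_1$ covers the reduced Heisenberg group, so it is admissible and Theorem \ref{T:positive} applies. For $k\geq2$, use Proposition \ref{P:noncompact}(iii).
\end{proof}

Together with the known odd case, these theorems decide $n$-weak amenability for every $n$ in the three classes of groups. For simple groups, the answer is as follows.

\begin{cor}
Let $G$ be a simple Lie group, and let $n\geq1$. Then $A(G)$ is $n$-weakly amenable if and only if $n$ is even and $\dim G=3$.
\end{cor}

\begin{proof}
For odd $n$, $n$-weak amenability would imply weak amenability, which fails by \cite{LLSS}. For even $n$, apply Theorem \ref{T:Lie}(i).
\end{proof}

\begin{rem}\label{R:last}
Our criteria reach some further groups. The connected $ax+b$ group embeds in $PSL(2,\R)$, so it is admissible and its Fourier algebra is 2-weakly amenable. On the other hand, $A(\R^3\rtimes SO(3))$ is not 2-weakly amenable, since \eqref{E:orbit} holds with $V=\R^3$ and $\tau$ the Haar measure of $SO(3)$. They do not cover all Lie groups. For example, we have not decided the case of $\R^2\rtimes SO(2)$.
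\end{rem}

\end{document}
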